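\documentclass[envcountsame]{llncs}

\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{Small Submonoids of Metabelian Groups\\ and Submonoids of Lamplighter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We determine how many generators a submonoid of a metabelian group needs in
order to have an undecidable membership problem. In $\Z\wr\Z$, in
$\Z\wr(\Z\times\Z)$ and in the free metabelian groups of rank at least $2$ the
answer is three. Among all finitely generated metabelian groups it is two, and
this is attained in a polycyclic group $\Z^n\rtimes\Z$. The proofs encode
Diophantine equations in a one-dimensional tiling problem with a single
weighted tile. We also prove that submonoid membership is undecidable in
$H\wr\Z^3$ for every finitely generated non-abelian group $H$. For finite $H$
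the dimension is optimal, and the result answers a question of Dong in the
negative.
\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated group, whose elements are given as words in
the generators, and write $Y^*$ for the submonoid generated by $Y\subseteq G$.
The \emph{submonoid membership problem} for $G$ is to decide, given
$g,g_1,\ldots,g_r\in G$, whether $g\in\{g_1,\ldots,g_r\}^*$. It lies between
the generalized word problem, which concerns finitely generated subgroups, and
the rational subset membership problem, which concerns the subsets of $G$
accepted by finite automata. All the undecidability results proved below hold
for a \emph{fixed} submonoid, so that $g$ is the only input.

Finitely generated metabelian groups have a decidable generalized word problem
by a theorem of Romanovskii~\cite{Rom74}. Lohrey and Steinberg~\cite{LS11}
discovered that submonoids behave differently. Using tilings of the plane, they
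constructed a finitely generated subsemimodule with undecidable membership
problem in a free $(\Z\times\Z)$-module of finite rank. From it they obtained
finitely generated submonoids with undecidable membership problem in
$\Z\wr(\Z\times\Z)$ and in the free metabelian group of rank $2$. Lohrey,
Steinberg and Zetzsche~\cite{LSZ15} later found such a submonoid in $\Z\wr\Z$
by simulating a counter machine, and Roman'kov~\cite{Rk22} found one in a
direct power of the Heisenberg group by means of Hilbert's tenth problem. On
the side of semimodules, Narendran~\cite{Nar96} had shown that solvability of
systems of linear equations over $\N[X]$ is undecidable.

In these constructions the number of generators grows with the tiling system,
machine or system of equations being encoded. For matrix semigroups there are
block matrix constructions that bring the number of generators down to
two~\cite{CK98}, but they do not stay within the class of metabelian groups.
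This raises the question of where undecidability begins.

Here we give the exact answer. We show that $\Z\wr\Z$ has a submonoid with
\emph{three} generators and undecidable membership problem. The same follows
for $\Z\wr(\Z\times\Z)$ and for the free metabelian groups of rank at least
$2$, whereas membership in two-generated submonoids is decidable in all of
these groups. If the metabelian group may be chosen, then \emph{two} generators
suffice: there is a polycyclic group $\Z^n\rtimes\Z$, generated by elements $x$
and $y$, in which one cannot decide whether a given element is a positive word
in $x$ and $y$. Cyclic submonoids have decidable membership by Romanovskii's
theorem, so this too is optimal. For subsemimodules the corresponding numbers
are two in free modules, attained in rank $1$, and one in arbitrary modules.

These results rest on a fixed polynomial $f\in\Z[X]$ for which it is
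undecidable whether a given polynomial is congruent modulo $f$ to a Laurent
polynomial with non-negative integer coefficients. Our starting point is an
idea used by Dong~\cite{Dong25a}: divisibility of a sum of monomials by
$(X-1)^2$ or $(X-1)^3$ imposes linear or quadratic equations on the exponents.
The work consists in compressing a whole system of such conditions into one
congruence with one unknown, and in arranging that the solutions can be written
down by a walk that has only two kinds of steps. The degree of $f$, which is
the number $n$ above, is very large, and we do not try to reduce it.

The last section concerns the lamplighter groups $H\wr\Z^n$ with $H$ finite and
non-trivial. Rational subset membership is decidable for $n=1$~\cite{LSZ15} and
undecidable for $n\geq2$~\cite{LS11}. Submonoid membership, on the other hand,
is decidable for $n=2$, by a theorem of Dong~\cite{Dong26} combined with a
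reduction of Shafrir~\cite{Pot20}. It is also decidable for all $n$ when $H$
has prime order~\cite{Dong25b}. The case of finite $H$ and $n\geq3$ is posed as
an open problem in~\cite{Dong26}. We prove undecidability for $n\geq3$ and
\emph{every} non-abelian $H$. We do not settle the case of an arbitrary finite
abelian $H$. Dong and Shafrir~\cite{DS25} solve the underlying $S$-unit
equations when $|H|$ has at most two prime divisors, and show that with more
primes these equations are equivalent to an open problem in number theory.

\section{Subsemimodules and submonoids with few generators}

Throughout, $R=\Z[X,X^{-1}]$ is the group ring of the infinite cyclic group and
$R_+=\N[X,X^{-1}]$. We write $u[n]$ for the coefficient of $X^n$ in $u$ and put
$\|u\|=\sum_n|u[n]|$. The \emph{exponents} of $u$ are the integers $n$ with
$u[n]\neq0$. If $M$ is an $R$-module, then the \emph{subsemimodule} generated
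by $u_1,\ldots,u_r\in M$ is $R_+u_1+\cdots+R_+u_r$. The group $M\rtimes\Z$ has
multiplication
\[(u,i)(v,j)=(u+X^iv,i+j).\]
In particular, $R\rtimes\Z$ is the restricted wreath product $\Z\wr\Z$.

Let $D\geq1$. We call a polynomial \emph{$D$-connected} if it has the form
\begin{equation}\label{connected}
X^{n_1}+\cdots+X^{n_l},\quad\text{where } n_1=0\text{ and }
0\leq n_{i+1}-n_i\leq D\text{ for }1\leq i<l.
\end{equation}
Such polynomials can be produced with only two generators.

\begin{lemma}\label{walk}
Let $M$ be an $R$-module and $u\in M$. Put $x=(u,D)$ and $y=(0,-1)$ in
$M\rtimes\Z$. If $B$ is $D$-connected, then $(Bu,\deg B+D)\in\{x,y\}^*$.
\end{lemma}

\begin{proof}
Write $B$ as in \eqref{connected} and put $d_i=D-(n_{i+1}-n_i)\geq0$. Then
$xy^{d_1}xy^{d_2}\cdots y^{d_{l-1}}x=(Bu,n_l+D)$.
\qed
\end{proof}

All the undecidability results of this section come from the next theorem,
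which is proved in Section~\ref{sec tiling}.

\begin{theorem}\label{main}
Let $W\subseteq\N$ be recursively enumerable. There are a polynomial
$f\in\Z[X]$ with constant and leading coefficients $\pm1$ and $f(-1)\neq0$, a
polynomial $g=(1+X)^m$, an integer $D\geq1$, and a computable sequence
$w_0,w_1,\ldots\in\Z[X]$ with the following properties.
\begin{enumerate}[(a)]
\item If $w_k\in R_++Rf$, then $k\in W$.
\item If $k\in W$, then $w_k=B+hf$ for some $B,h\in\Z[X]$ such that $B$ is
$D$-connected, $gh\in\N[X]$ and $\deg(gh)\leq\deg B+D$.
\end{enumerate}
\end{theorem}

For the rest of this section, fix a set $W$ that is recursively enumerable but
not recursive, and let $f,g,D,w_k$ be as in the theorem. Observe that
\begin{equation}\label{cancel}
gw_k\in R_+g+Rf\quad\Longrightarrow\quad k\in W.
\end{equation}
Indeed, $1+X$ is a prime element of $R$ that does not divide $f$. Thus
$gw_k=Bg+Af$ forces $g\mid A$, whence $w_k=B+(A/g)f$ and (a) applies.

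\begin{corollary}\label{semimodules}
Membership is undecidable in the subsemimodule of $R/Rf$ generated by $1$, and
in the subsemimodule $R_+f+R_+g$ of the free module $R$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the class of $w_k$ lies in the first subsemimodule if
and only if $k\in W$. By (b) and \eqref{cancel}, the polynomial $gw_k$ lies in
the second if and only if $k\in W$.
\qed
\end{proof}

The same two elements $f,g$ work in the free $(\Z\times\Z)$-module
$\Z[X^{\pm1},Y^{\pm1}]$ of rank $1$, as one sees by substituting $Y=1$. In a
free $\Z^d$-module one generator $u\neq0$ is never enough, since the equation
$Au=w$ has at most one solution $A$, which can be found by division.

We turn to groups.

\begin{theorem}\label{polycyclic}
There is a group $\Z^n\rtimes\Z$, generated by two elements $x$ and $y$, such
that membership in $\{x,y\}^*$ is undecidable.
\end{theorem}

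\begin{proof}
The extreme coefficients of $f$ are units, so $M=R/Rf$ is free abelian of rank
$n=\deg f$. The elements $x=(1,D)$ and $y=(0,-1)$ generate the group
$M\rtimes\Z$. The first component of any element of $\{x,y\}^*$ is the class of
an element of $R_+$. Hence $(w_k,0)\in\{x,y\}^*$ implies $k\in W$ by (a).
Conversely, if $k\in W$ and $B$ is as in (b), then
$(w_k,0)=(B,\deg B+D)\,y^{\deg B+D}$ belongs to $\{x,y\}^*$ by
Lemma~\ref{walk}.
\qed
\end{proof}

\begin{theorem}\label{zwrz}
There are elements $x,y,z\in\Z\wr\Z$ such that membership in $\{x,y,z\}^*$ is
undecidable.
\end{theorem}

\begin{proof}
Take $x=(g,D)$, $y=(0,-1)$ and $z=(f,0)$. The first component of any element of
$\{x,y,z\}^*$ lies in $R_+g+R_+f$. So $(gw_k,0)\in\{x,y,z\}^*$ implies $k\in W$
by \eqref{cancel}. Conversely, let $k\in W$, take $B,h$ as in (b), and put
$A=gh$ and $s=\deg B+D$. Then $A\in\N[X]$ has degree at most $s$, and
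\[(Bg,s)\,z^{A[s]}\,y\,z^{A[s-1]}\,y\cdots y\,z^{A[0]}=(Bg+Af,0)=(gw_k,0).\]
The left hand side belongs to $\{x,y,z\}^*$ by Lemma~\ref{walk}.
\qed
\end{proof}

Next we check that no generator can be saved in either theorem.

\begin{proposition}\label{optimal}
Every cyclic submonoid of a finitely generated metabelian group has a decidable
membership problem. Moreover, for all $r,d\geq1$ there is an algorithm that
decides, given $a,b,c\in\Z^r\wr\Z^d$, whether $c\in\{a,b\}^*$.
\end{proposition}

\begin{proof}
Membership in a cyclic subgroup $\langle a\rangle$ is decidable
by~\cite{Rom74}. If $a$ has finite order, then $a^*=\langle a\rangle$.
Otherwise, for $c\in\langle a\rangle$ we search for the unique $i$ with $c=a^i$
and test whether $i\geq0$.

For the second statement, write the group ring $\Z[\Z^d]$ as a ring of Laurent
polynomials with monomials $X^\alpha$, $\alpha\in\Z^d$. Let $a=(u,\alpha)$,
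$b=(v,\beta)$ and $c=(w,\gamma)$, where $u,v,w\in\Z[\Z^d]^r$.

Assume first that $ab\neq ba$, that is, $(X^\beta-1)u\neq(X^\alpha-1)v$.
Suppose that a positive word in $a,b$ represents $c$. To each of its letters
attach the monomial $X^\pi$, where $\pi\in\Z^d$ is the second component of the
preceding prefix. Let $A$ and $B$ be the sums of the monomials attached to the
letters $a$ and $b$, respectively. Then
\[Au+Bv=w,\qquad A(X^\alpha-1)+B(X^\beta-1)=X^\gamma-1,\]
the second sum being telescopic. This linear system in $A,B$ has rank $2$ over
the field of fractions, so it has at most one solution, which we can compute.
If there is no solution with $A,B\in\N[\Z^d]$, then $c\notin\{a,b\}^*$.
Otherwise the sum of all coefficients of $A$ and $B$ is the only possible
length of the word, and we test all words of that length.

Now assume that $ab=ba$. If $\alpha=\beta=0$, then the question is an instance
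of integer programming. If, say, $\alpha\neq0$, then $c$ commutes with $a$
exactly when $(X^\alpha-1)w=(X^\gamma-1)u$. An element of the centralizer of
$a$ is therefore determined by its second component. Hence $c\in\{a,b\}^*$ if
and only if $ac=ca$ and $\gamma\in\N\alpha+\N\beta$, and this is decidable.
\qed
\end{proof}

\begin{corollary}\label{threshold}
Let $G$ be $\Z^r\wr\Z^d$ with $r,d\geq1$, or a free metabelian group of finite
rank at least $2$. The least number of generators of a submonoid of $G$ with
undecidable membership problem is three.
\end{corollary}

\begin{proof}
Each of these groups contains $\Z\wr\Z$. For a free metabelian group with free
generators $a,b,\ldots$ one can take $\langle a,[a,b]\rangle$, because the
commutator subgroup of $\langle a,b\rangle$ is the free $(\Z\times\Z)$-module
on $[a,b]$; see~\cite[Section~2]{LS11}. So three generators suffice by
Theorem~\ref{zwrz}. Two do not, by Proposition~\ref{optimal} and the Magnus
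embedding~\cite{Mag39} of the free metabelian group of rank $d$ into
$\Z^d\wr\Z^d$.
\qed
\end{proof}

\section{One-dimensional tiling problems}\label{sec tiling}

A polynomial $f$ may be pictured as a tile on the line whose cells carry
integer weights. The condition $w\in R_++Rf$ then says that finitely many
translates of the tile and of its negative can be superimposed so that the
total weight in every cell $n$ is at most $w[n]$. We first prove that this
problem is undecidable for a tile $f_0$ whose roots are roots of unity.
Afterwards we modify the tile so as to obtain the additional properties in
Theorem~\ref{main}(b).

Fix a recursively enumerable set $W\subseteq\N$. We use the following normal
form for a Diophantine definition of $W$.

\begin{lemma}\label{normalform}
There are a finite set $T$ partitioned into subsets $T_1,\ldots,T_r$, signs
$\varepsilon_t=\pm1$, and linear forms $\ell_t$ $(t\in T)$ in variables
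$x_1,\ldots,x_s$, each of the shape $x_i$ or $x_i+x_{i'}$, such that:
\begin{enumerate}[(i)]
\item $\sum_{t\in T_j}\varepsilon_t\ell_t$ is the zero form for every $j$;
\item for every $i$ and every sign $\varepsilon$, at least two $t\in T$ satisfy
$\ell_t=x_i$ and $\varepsilon_t=\varepsilon$;
\item with $Q_j=\sum_{t\in T_j}\varepsilon_t\ell_t^2$, the system
\[x_1=1,\quad x_2=k,\quad Q_1(x)=\cdots=Q_r(x)=0\]
has a solution in $\N^s$ if $k\in W$, and has no solution in $\Z^s$ if
$k\in\N\setminus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat93}, there
are non-zero polynomials $F,F'$ with coefficients in $\N$ such that $k\in W$ if
and only if $F(k,y)=F'(k,y)$ for some tuple $y$ of natural numbers. Replace
each entry of $y$ by a sum of four squares. Then introduce a variable for every
subterm, with $x_1$ standing for $1$ and $x_2$ for $k$. This gives equations of
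the shapes $x_i=x_{i'}$, $x_i=x_{i'}+x_{i''}$ and $x_i=x_{i'}x_{i''}$. Multiply
every linear term by $x_1$. We obtain integral quadratic forms with the
solvability property in (iii). Double these forms and expand each term by means
of
\[2x_ix_{i'}=(x_i+x_{i'})^2-x_i^2-x_{i'}^2.\]
Since $(x_i+x_{i'})-x_i-x_{i'}=0$, property (i) holds. Adding pairs of terms
$x_i^2-x_i^2$ to $Q_1$ yields (ii).
\qed
\end{proof}

By applying the operator $X\frac{d}{dX}$ repeatedly, one sees that $u\in R$
vanishes to order at least $\mu$ at a complex number $\xi\neq0$ if and only if
\begin{equation}\label{vanishing}
\sum_n u[n]\,n^e\xi^n=0\quad\text{for }0\leq e<\mu.
\end{equation}
For odd $q$, the roots of $X^q+1$ are the negatives of the $q$-th roots of
unity. So by Fourier inversion, $(X^q+1)^\mu$ divides $u$ if and only if
\begin{equation}\label{moments}
\sum_{n\equiv c\ (\mathrm{mod}\ q)}(-1)^n n^e\,u[n]=0\quad
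\text{for all }c\in\Z\text{ and }0\leq e<\mu.
\end{equation}

\begin{proposition}\label{cyclotomic}
There are an integer $L\geq2$ coprime to $15$, a monic $f_0\in\Z[X]$ with
$f_0(1)=0$ and $f_0\mid(X^L-1)^3$, and a computable sequence of non-zero
polynomials $u_k\in X\Z[X]$ with the following properties. If
$u_k\in R_++Rf_0$, then $k\in W$. If $k\in W$, then $f_0\mid B_0-u_k$ for some
$B_0\in X\N[X]$.
\end{proposition}

\begin{proof}
We keep the notation of Lemma~\ref{normalform}. Let $\Sigma$ be the set of all
$\sigma\in\{-1,0,1\}^T$ for which the linear form
$\sum_{t:\,\sigma_t\neq0}\varepsilon_t\ell_t$ involves no variable other than
$x_1$ and $x_2$. Choose distinct primes $p$ and $p_\sigma$
$(\sigma\in\Sigma)$, all larger than $\max(5,r)$, and put
$L=2p\prod_\sigma p_\sigma$. Let $f_0$ be the monic least common multiple of
\[X^L-1,\qquad (X^p+1)^3,\qquad (X^{p_\sigma}+1)^2\quad(\sigma\in\Sigma).\]
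It vanishes at $1$ and divides $(X^L-1)^3$. By the Chinese remainder theorem
there are integers $\alpha_t$ $(t\in T)$ and $\beta_j>\max_t|\alpha_t|$
$(1\leq j\leq r)$ such that, for all $\sigma\in\Sigma$,
\begin{align*}
(-1)^{\alpha_t}&=\varepsilon_t, & \alpha_t&\equiv0\pmod p, &
\alpha_t&\equiv\sigma_t\pmod{p_\sigma},\\
(-1)^{\beta_j}&=1, & \beta_j&\equiv j\pmod p, &
\beta_j&\equiv0\pmod{p_\sigma}.
\end{align*}
For $t\in T_j$ and $\delta=\pm1$ put $n(t,\delta)=\beta_j+\delta\alpha_t\geq1$.
Given $k$, let $a_t=\ell_t(1,k,0,\ldots,0)$ and define
\[u_k=\sum_{t\in T,\ \delta=\pm1}X^{n(t,\delta)}\bigl(1+a_t(X^L-1)\bigr).\]
This polynomial is non-zero, since $u_k(1)=2|T|$.

We determine all $B\in R_+$ with $f_0\mid B-u_k$. Divisibility by $X^L-1$
prescribes the sum of the coefficients of $B$ in each residue class modulo $L$.
It therefore holds if and only if
\begin{equation}\label{shape}
B=\sum_{t,\delta}X^{n(t,\delta)+Ly(t,\delta)}
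\end{equation}
for some integers $y(t,\delta)$. Assume this from now on. Abbreviating
$n=n(t,\delta)$ and $y=y(t,\delta)$, the pair $(t,\delta)$ contributes
\[\Delta_{t,\delta}=X^{n+Ly}-X^n-a_t(X^{n+L}-X^n)\]
to $B-u_k$. All exponents of $\Delta_{t,\delta}$ are congruent to $n$ modulo
$L$. For $e=0,1,2$, the sum $\sum_i(-1)^ii^e\Delta_{t,\delta}[i]$ equals,
respectively,
\begin{equation}\label{contribution}
0,\qquad \varepsilon_tL(y-a_t),\qquad
\varepsilon_tL\bigl(2n(y-a_t)+L(y^2-a_t)\bigr).
\end{equation}

\medskip

\noindent
{\em Claim 1.} The polynomials $(X^{p_\sigma}+1)^2$ all divide $B-u_k$ if and
only if there is $x\in\Z^s$ with $x_1=1$, $x_2=k$ and $y(t,\delta)=\ell_t(x)$
for all $t,\delta$.

\medskip

\noindent
We have $n(t,\delta)\equiv\delta\sigma_t\pmod{p_\sigma}$. By \eqref{moments}
and \eqref{contribution}, the divisibility conditions are thus equivalent to
\begin{equation}\label{linear}
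\sum_{(t,\delta):\ \delta\sigma_t=c}\varepsilon_t\bigl(y(t,\delta)-a_t\bigr)=0
\qquad(\sigma\in\Sigma,\ c\in\{-1,0,1\}).
\end{equation}
Suppose that $x$ exists. Then \eqref{linear} holds for $c=\pm1$ by the
definition of $\Sigma$. The three left hand sides belonging to $\sigma$ add up
to $0$ by Lemma~\ref{normalform}(i), so \eqref{linear} holds for $c=0$ too.

For the converse we only need the equations with $c=1$, which read
\[\sum_{t:\,\sigma_t\neq0}\varepsilon_t\bigl(y(t,\sigma_t)-a_t\bigr)=0.\]
Suppose that $\ell_t=\ell_{t'}$ is the $i$-th variable and
$\varepsilon_t=-\varepsilon_{t'}$. Every $\sigma$ with support $\{t,t'\}$ lies
in $\Sigma$, so $y(t,\delta)=y(t',\delta')$ for all $\delta,\delta'$. In view
of Lemma~\ref{normalform}(ii), all $y(t,\delta)$ for which $\ell_t$ is the
$i$-th variable have a common value. We take this value as the $i$-th entry of
$x$. Vectors $\sigma$ with one-element support give $x_1=1$ and $x_2=k$.
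Finally, if $\ell_t$ is a sum of two variables, choose distinct $t',t''$ of
sign $-\varepsilon_t$ whose forms are these variables. The vectors $\sigma$
with support $\{t,t',t''\}$ lie in $\Sigma$, and $a_t=a_{t'}+a_{t''}$. Hence
$y(t,\delta)=\ell_t(x)$. This proves Claim~1.

\medskip

\noindent
{\em Claim 2.} If $x$ is as in Claim~1, then $(X^p+1)^3$ divides $B-u_k$ if and
only if $Q_j(x)=0$ for all $j$.

\medskip

\noindent
For $1\leq j\leq r$, the pairs $(t,\delta)$ that contribute to the class of $j$
modulo $p$ are those with $t\in T_j$. No pair contributes to any other class.
The sums in \eqref{moments} with $e=0,1$ vanish by \eqref{contribution} and
Lemma~\ref{normalform}(i). Since $n(t,1)+n(t,-1)=2\beta_j$ for all $t\in T_j$,
the sum with $e=2$ is
\[L\sum_{t\in T_j}\varepsilon_t\Bigl(4\beta_j\bigl(\ell_t(x)-a_t\bigr)
+2L\bigl(\ell_t(x)^2-a_t\bigr)\Bigr)=2L^2Q_j(x),\]
again by Lemma~\ref{normalform}(i). This proves Claim~2.

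\medskip

\noindent
By the two claims, $u_k\in R_++Rf_0$ if and only if the system in
Lemma~\ref{normalform}(iii) has an integer solution, that is, if and only if
$k\in W$. In that case there is a solution $x\in\N^s$, and \eqref{shape} with
$y(t,\delta)=\ell_t(x)$ defines the required $B_0\in X\N[X]$.
\qed
\end{proof}

The polynomial $B_0$ has a bounded number of terms, separated by gaps that
admit no computable bound. In order to apply Lemma~\ref{walk}, we have to fill
these gaps without creating false solutions. We shall spread $B_0$ out over the
multiples of $225=9\cdot25$ and put the filling into other residue classes. The
new tile has two factors. The factor $f_2$ makes an unlimited amount of filling
available, but keeps certain classes empty. Because those classes are empty,
the factor $f_1$ can separate $B_0$ from the filling.

\begin{proof}[Theorem~\ref{main}]
Take $L,f_0,u_k$ from Proposition~\ref{cyclotomic} and write $Z=X^{225}$. Call
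an integer $n$
\begin{itemize}
\item \emph{principal} if $225\mid n$;
\item \emph{forbidden} if $n\equiv3,6\pmod 9$ or $n\equiv5,10,15,20\pmod{25}$;
\item \emph{auxiliary} otherwise.
\end{itemize}
The type of $n$ depends only on $n$ modulo $225$. An auxiliary $n$ satisfies
$3\nmid n$ or $5\nmid n$.

\medskip

\noindent
{\em The tile.}
Let $f_1=\prod_\zeta f_0(\zeta X)$, where $\zeta$ runs over the $120$ primitive
$225$-th roots of unity. This is a monic integer polynomial with constant term
$1$. Its roots are the products $\zeta\xi$ with $f_0(\xi)=0$. These products
are pairwise distinct because $L$ is coprime to $225$. So the multiplicity of
$\zeta\xi$ in $f_1$ equals that of $\xi$ in $f_0$, which is at most $3$. In
particular, $f_1\mid(X^{225L}-1)^3$ and $f_1(-1)\neq0$. For $u\in R$ we have
\begin{equation}\label{spread}
f_0\mid u\iff f_0\mid u(Z)\iff f_1\mid u(Z).
\end{equation}
Indeed, the order of vanishing of $u(Z)$ at $\xi$, and also at $\zeta\xi$, is
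that of $u$ at $\xi^{225}$, and $\xi^{225}$ is a Galois conjugate of $\xi$.

Let $\varphi=(1+\sqrt5)/2$. For odd $d\geq1$ put
\[\Gamma_d=(1-\varphi^dX^d)(1+\varphi^{-d}X^d)=1-\lambda_dX^d-X^{2d},\]
where $\lambda_d\in\N$ is the $d$-th Lucas number. The roots of $\Gamma_d$ are
the numbers $\eta/\varphi$ and $-\eta\varphi$ with $\eta^d=1$. They are simple,
and $1/\varphi$ is the only positive one. Define
\[f_2=\Gamma_9\Gamma_{25}/\Gamma_1,\qquad f=f_1f_2.\]
Then $\Gamma_9$ and $\Gamma_{25}$ divide $f_2$, and $f_2$ divides
$\Gamma_{225}$. The polynomial $f$ has constant term $1$ and leading
coefficient $\pm1$, and $f(-1)\neq0$. Write $\Gamma_9\Gamma_{25}=1+E$. The
exponents of $E$ are $9,18,25,34,43,50,59,68$, all of which are auxiliary.

\medskip

\noindent
{\em The filling.}
Let $P=\sum_nX^nP_n$, where $n$ runs over the auxiliary integers with
$0<n<225$ and
\[P_n=\begin{cases}
(1+X^{75L}+X^{150L})^3 & \text{if }3\nmid n,\\
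(1+X^{45L}+X^{90L}+X^{135L}+X^{180L})^3 & \text{if }3\mid n.
\end{cases}\]
Adding a multiple of $75$ changes neither $n\bmod3$ nor $n\bmod25$. Adding a
multiple of $45$ changes neither $n\bmod9$ nor $n\bmod5$. It follows that all
exponents of $P$ are auxiliary. At a root $\zeta\xi$ of $f_1$, the monomials
$X^{75L}$ and $X^{45L}$ evaluate to primitive roots of unity of orders $3$ and
$5$. Hence $f_1$ divides each $P_n$, and so it divides $P$.

Put
\[h_1=(P/f_1)(\Gamma_{225}/f_2)\in\Z[X].\]
The lowest term of $h_1$ is $X$. Moreover, $h_1$ has no positive root, since
$P$ has none and the only positive root of $\Gamma_{225}$ is simple and is a
root of $f_2$. Thus $h_1/X$ is positive on $[0,\infty)$. A theorem of
P\'olya~\cite{Pol28} states that if a real polynomial $u$ is positive on
$[0,\infty)$, then for all large $m$ the coefficients of $(1+X)^mu$ in degrees
$0,\ldots,m+\deg u$ are positive. We can therefore fix $g=(1+X)^m$ with
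\begin{equation}\label{polya}
gh_1\in\N[X]\quad\text{and}\quad(gh_1)[n]\geq1\text{ for }1\leq n\leq225.
\end{equation}
Put $D=\max(225,m,\deg P)$.

\medskip

\noindent
{\em The inputs.}
Since $f_1\mid(X^{225L}-1)^3$, the coefficients of the power series
$\gamma=g\Gamma_1/f_1$ grow at most quadratically. Fix an integer $c>\|E\|$
with
\begin{equation}\label{growth}
|\gamma[n]|\leq c\,2^{\lfloor n/225\rfloor}\quad\text{for all }n\geq0.
\end{equation}
None of the choices so far depends on $k$. Now define
\[C_k=2c\|u_k\|,\qquad v_k=u_k(Z)+2C_kP,\qquad w_k=v_k/X.\]
The sequence $(w_k)$ lies in $\Z[X]$ and is computable.

\medskip

\noindent
{\em Proof of (a).}
Suppose that $w_k\in R_++Rf$. Then $f\mid B-v_k$ for some $B\in R_+$. For
$d\in\{9,25\}$, the Laurent polynomial $B-v_k$ vanishes at $\eta/\varphi$
whenever $\eta^d=1$. By Fourier inversion,
\[\sum_{n\equiv i\ (\mathrm{mod}\ d)}B[n]\varphi^{-n}
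=\sum_{n\equiv i\ (\mathrm{mod}\ d)}v_k[n]\varphi^{-n}
\quad\text{for all }i.\]
The forbidden integers form a union of residue classes modulo $9$ and modulo
$25$, and $v_k$ has no forbidden exponent. As the coefficients of $B$ are
non-negative, $B$ has no forbidden exponent either.

Let $\xi$ be a root of $f_0$ of multiplicity $\mu$, and let $0\leq e<\mu$.
Since $f_1\mid B-v_k$, equation \eqref{vanishing} gives
\[\sum_n(B-v_k)[n]\,n^e\xi^n\zeta^n=0\]
for every primitive $225$-th root of unity $\zeta$. We add these equations. The
sum $\sum_\zeta\zeta^n$ is $120$ for principal $n$. It is $0$ if $3\nmid n$ or
$5\nmid n$, because multiplication by a third or fifth root of unity permutes
the $\zeta$. So exactly the terms with principal exponents survive. In $B-v_k$
these terms add up to $B_0(Z)-u_k(Z)$ for some $B_0\in R_+$, and by
\eqref{vanishing} we have shown that $f_0\mid B_0(Z)-u_k(Z)$. By
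\eqref{spread}, $f_0\mid B_0-u_k$. Proposition~\ref{cyclotomic} now yields
$k\in W$.

\medskip

\noindent
{\em Proof of (b).}
Let $k\in W$, write $C=C_k$, and take $B_0\in X\N[X]$ with $f_0\mid B_0-u_k$.
Put $\Delta=B_0(Z)-u_k(Z)$. Since $f_0(1)=0$, we have
$\|B_0\|=B_0(1)=u_k(1)\leq\|u_k\|$, and so $c\|\Delta\|\leq C$. By
\eqref{spread}, $h_2=\Gamma_1\Delta/f_1$ belongs to $X\Z[X]$. Note that
\[h_1f=P\,\Gamma_{225},\qquad h_2f=(1+E)\Delta.\]
Choose $N$ such that $225N$ exceeds the degrees of $v_k$, $B_0(Z)$, $E\Delta$
and $gh_2$. Set
\[S=\sum_{i=0}^{N-1}(2Z)^i,\qquad h=CSh_1-h_2,\qquad B=v_k-hf.\]

We first show that $gh\in\N[X]$. By \eqref{polya}, the polynomial $CSgh_1$ lies
in $\N[X]$, and its coefficient at $X^n$ is at least
$C\,2^{\lfloor(n-1)/225\rfloor}$ for $1\leq n\leq225N$. All exponents of
$gh_2=\gamma\Delta$ lie in this range. Since $\Delta\in X\Z[X]$, the bound
\eqref{growth} gives
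\[|(gh_2)[n]|\leq c\|\Delta\|\,2^{\lfloor(n-1)/225\rfloor}
\leq C\,2^{\lfloor(n-1)/225\rfloor},\]
as required.

Next we examine $B$. Substituting the definitions, we get
\begin{equation}\label{filled}
B=B_0(Z)+E\Delta+CP\,(2-\Gamma_{225}S).
\end{equation}
From $(1-2Z)S=1-(2Z)^N$ it follows that
\[2-\Gamma_{225}S=1+(2Z)^N+\bigl((\lambda_{225}-2)Z+Z^2\bigr)S.\]
This is a polynomial of degree $N+1$ in $Z$, and all its $N+2$ coefficients are
positive. Hence the last summand of \eqref{filled} lies in $X\N[X]$, and its
coefficient at $X^n$ is at least $C$ for every auxiliary $n$ with
$0<n<225(N+2)$. Every exponent of $E\Delta$ is the sum of an auxiliary and a
principal integer, so it is such an $n$. Furthermore, the coefficients of
$E\Delta$ have absolute value at most $\|E\|\,\|\Delta\|<C$. We conclude that
$B\in X\N[X]$ and that
\[B[225i+1]>0\quad(0\leq i\leq N+1),\qquad\deg B=225(N+1)+\deg P.\]
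Therefore $B/X$ is $D$-connected. Finally, $\deg h\leq\deg(v_k-B)=\deg B$, so
$\deg(gh)\leq\deg B+D$. Thus $w_k=B/X+(h/X)f$ is a decomposition with all the
properties listed in (b).
\qed
\end{proof}

\section{Submonoids of three-dimensional lamplighter groups}

For groups $H$ and $G$, let $H^{(G)}$ be the group of finitely supported maps
$G\to H$, on which $G$ acts by translation, so that $H\wr G=H^{(G)}\rtimes G$.
We say that a subgroup of $H^{(G)}$ is \emph{finitely $G$-generated} if it is
generated by all translates of finitely many elements.

Let $F$ be a finite subset of a $\Z^2$-module $M$. Following~\cite{LS11}, a
\emph{subset sum} of $F$ is a finite sum $\sum_iv_i\cdot f_i$ with $f_i\in F$
and with pairwise distinct $v_i\in\Z^2$. We use the following result of Lohrey
and Steinberg~\cite[Section~4]{LS11}.

\begin{theorem}[Lohrey and Steinberg]\label{subsetsum}
For every prime $p$ there are $d\geq1$ and a finite subset $F$ of
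$M=((\Z/p\Z)^d)^{(\Z^2)}$ such that it is undecidable whether a given element
of $M$ is a subset sum of $F$.
\end{theorem}

In~\cite{LS11} a finite automaton ensures that no position receives two tiles.
We shall achieve this with a product of two subgroups. The first two equations
in the next proof are modelled on an identity from the theory of $n$-abelian
groups~\cite{Baer53}.

\begin{lemma}\label{onetile}
Let $H$ be a finitely generated non-abelian torsion group. There is a prime $p$
such that $H$ has an element of order $p$ and the following holds. For every
$r\geq1$ there are $e\geq1$, a homomorphism $\theta\colon\Z^r\to H^e$ and
finitely generated subgroups $U,V\leq H^e$ such that:
\begin{enumerate}[(i)]
\item if $x$ is zero or a standard basis vector, then $\theta(x)\in VU$;
\item if $\theta(x)\in VU$, then $x$ is congruent modulo $p$ to zero or to a
standard basis vector.
\end{enumerate}
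\end{lemma}

\begin{proof}
Choose non-commuting $a,b\in H$ for which the sum of the orders is minimal.
Every proper subgroup of $\langle a\rangle$ then commutes with $b$. So
$\langle a\rangle$ is not generated by its proper subgroups, and its order is a
power of a prime $p$. Likewise, the order of $b$ is a power of a prime $q$,
possibly equal to $p$. We have
\begin{equation}\label{commute}
a^ib^j=b^ja^i\iff p\mid i\text{ or }q\mid j.
\end{equation}
Indeed, $a^p$ commutes with $b$ and $b^q$ commutes with $a$. If $p\nmid i$ and
$q\nmid j$, then $a^i$ generates $\langle a\rangle$ and $b^j$ generates
$\langle b\rangle$, so they do not commute.

Consider the following equations in $x\in\Z^r$, for all $i$ and all $j\neq i$.
Next to each we give its meaning according to \eqref{commute}.
\begin{align}
b^{x_i}a^{x_i}b^{-x_i}&=(bab^{-1})^{x_i}
 &&(p\mid x_i\text{ or }q\mid x_i-1),\label{eqA}\\
a^{x_i}b^{x_i}a^{-x_i}&=(aba^{-1})^{x_i}
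 &&(q\mid x_i\text{ or }p\mid x_i-1),\label{eqB}\\
b^{x_j}a^{x_i}b^{-x_j}&=a^{x_i}
 &&(p\mid x_i\text{ or }q\mid x_j).\label{eqC}
\end{align}
Zero and the standard basis vectors are solutions. Conversely, let $x$ be a
solution. Whenever $p\nmid x_i$, equation \eqref{eqA} gives $q\nmid x_i$, and
then \eqref{eqB} gives $x_i\equiv1\pmod p$. By \eqref{eqC}, this happens for at
most one $i$. It remains to find $\theta,U,V$ such that the solution set is
$\theta^{-1}(VU)$.

In $H^4$ consider the finitely generated subgroups
\[U_0=\{(u,u,u',u')\mid u,u'\in H\},\qquad V_0=\{(v,v',v',v)\mid v,v'\in H\}.\]
Then
\[V_0U_0=\{(h_1,h_2,h_3,h_4)\mid h_1h_2^{-1}h_3=h_4\}.\]
One inclusion is the identity $(vu)(v'u)^{-1}(v'u')=vu'$. For the other, take
$u=1$, $v=h_1$, $v'=h_2$ and $u'=h_2^{-1}h_3$.

Each of the equations \eqref{eqA}--\eqref{eqC} has the form
$h_1h_2^{-1}h_3=h_4$, where every $h_l$ is a fixed element of $H$ raised to one
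of the coordinates of $x$. Thus $x\mapsto(h_1,h_2,h_3,h_4)$ is a homomorphism
$\Z^r\to H^4$. If $s$ is the number of equations, let
$\theta\colon\Z^r\to H^{4s}$ have these $s$ homomorphisms as components, and
put $U=U_0^s$ and $V=V_0^s$.
\qed
\end{proof}

\begin{proposition}\label{triple}
Let $H$ be a finitely generated non-abelian torsion group. There are $l\geq1$
and finitely $\Z^2$-generated subgroups $K_0,K_1,K_2$ of $(H^l)^{(\Z^2)}$ such
that membership in $K_0K_1K_2$ is undecidable.
\end{proposition}

\begin{proof}
Take $p$ from Lemma~\ref{onetile}, then $d$, $M$ and $F=\{f_1,\ldots,f_r\}$
from Theorem~\ref{subsetsum}, and then $e,\theta,U,V$ from Lemma~\ref{onetile}.
An element of order $p$ in $H$ lets us regard $M$ as a subgroup of
$(H^d)^{(\Z^2)}$. Put $l=d+e$ and define
\begin{gather*}
\Phi\colon(\Z^r)^{(\Z^2)}\to(H^d)^{(\Z^2)}\times(H^e)^{(\Z^2)}=(H^l)^{(\Z^2)},\\
\Phi(x)=\Bigl(\sum_{v\in\Z^2}\sum_{i=1}^rx(v)_i\,(v\cdot f_i),\ \theta\circ x\Bigr).
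\end{gather*}
This is a homomorphism that commutes with translations, so its image $K_0$ is
finitely $\Z^2$-generated. So are $K_1=\{1\}\times U^{(\Z^2)}$ and
$K_2=\{1\}\times V^{(\Z^2)}$.

Let $w\in M$. Then $(w,1)\in K_0K_1K_2$ if and only if there is $x$ such that
the first component of $\Phi(x)$ is $w$ and $\theta(x(v))\in(UV)^{-1}=VU$ for
all $v\in\Z^2$. The first component of $\Phi(x)$ depends only on $x$ modulo
$p$. By Lemma~\ref{onetile}, such an $x$ therefore exists if and only if $w$ is
a subset sum of $F$.
\qed
\end{proof}

Products of subgroups are known to be closely related to submonoids: see
Shafrir~\cite{Sha24} for nilpotent groups and Dong~\cite{Dong25b} for
lamplighter groups. In our situation one additional dimension turns the triple
product into a submonoid.

\begin{theorem}\label{lamplighter}
Let $H$ be a finitely generated non-abelian group, and let $G$ be $\Z^3$ or,
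more generally, any semidirect product $\Z^2\rtimes\Z$. Then $H\wr G$ has a
finitely generated submonoid with undecidable membership problem.
\end{theorem}

\begin{proof}
If $H$ has an element of infinite order, then $H\wr G$ contains $\Z\wr\Z$ and
Theorem~\ref{zwrz} applies. Otherwise take $l$ and $K_0,K_1,K_2$ from
Proposition~\ref{triple}. Write $G=A\rtimes\langle t\rangle$ with $A=\Z^2$, and
put $z=t^l$. The subgroup $G_0=A\rtimes\langle z\rangle$ has index $l$ in $G$.
Grouping the lamps along a set of coset representatives embeds $H^l\wr G_0$
into $H\wr G$; see~\cite[Section~3]{LSZ15}. So it suffices to work in
$H^l\wr G_0$.

The base group of $H^l\wr G_0$ is the direct sum of the subgroups $\Lambda_j$
$(j\in\Z)$, where $\Lambda_j$ consists of the maps supported on $z^jA$. We have
$z\Lambda_jz^{-1}=\Lambda_{j+1}$, and we view $K_0,K_1,K_2$ as subgroups of
$\Lambda_0=(H^l)^{(A)}$. Let
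\[K=K_0\times z^{-1}K_1z\times z^{-2}K_2z^2\leq
\Lambda_0\times\Lambda_{-1}\times\Lambda_{-2}.\]
Since $z$ normalizes $A$, the group $K$ and all its conjugates $z^jKz^{-j}$ are
normalized by $A$, and $KA$ is a finitely generated group. Hence the submonoid
$S=(KA\cup\{z\})^*$ is finitely generated.

The homomorphism $H^l\wr G_0\to G_0/A=\Z$ is trivial on $KA$ and maps $z$ to
$1$. So the set of elements of $S$ with image $2$ is
\[(KA)\,z\,(KA)\,z\,(KA)=K\,(zKz^{-1})\,(z^2Kz^{-2})\,A\,z^2.\]
For $w\in\Lambda_0$, it follows that $wz^2\in S$ if and only if
$w\in K(zKz^{-1})(z^2Kz^{-2})$. For $j=0,1,2$, the group $z^jKz^{-j}$ contains
$K_j$, and its projection to $\Lambda_0$ equals $K_j$. Therefore $wz^2\in S$ if
and only if $w\in K_0K_1K_2$, which is undecidable.
\qed
\end{proof}

\begin{corollary}
Let $H$ be a finite non-abelian group. The submonoid membership problem for
$H\wr\Z^n$ is decidable if and only if $n\leq2$.
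\end{corollary}

\begin{proof}
Submonoid membership is decidable in $H\wr\Z^2$ for every finite
$H$~\cite{Dong26,Pot20}, and hence in its finitely generated subgroups. For
$n\geq3$ the group $H\wr\Z^n$ contains $H\wr\Z^3$, so
Theorem~\ref{lamplighter} applies.
\qed
\end{proof}

\end{document}
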